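\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\textbf{The edge of the five-dimensional conformal window\\[2mm] from the Banks-Zaks expansion}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}
\centerline{\bf Abstract}
\begin{quote}
We study the dimension $d_c$ at which the UV fixed point of $SU(n_c)$ gauge theories with $n_f$ fundamental Dirac fermions in $d>4$ annihilates with the Banks-Zaks fixed point. We show that $d_c$ has a scheme-independent expansion in $11/2-n_f/n_c$ and derive its first four terms from the five-loop $\beta$-function. Pad\'e approximants give $d_c=5$ at $n_f/n_c\simeq 2.4$--$2.5$, almost independently of $n_c$. For $SU(2)$ this happens at $n_f=5.0(5)$, which narrows the estimate of the largest number of flavors with a $5d$ fixed point from $4\le n_f^*\le 10$ to $4\le n_f^*\le 5$. We also derive a one-loop lower bound on the dimensions of singlet operators with arbitrarily many fields and derivatives in the Veneziano limit. At this order the gauge kinetic term is the only relevant one in the whole window.
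\end{quote}

\tableofcontents

\section{Introduction}

Whether interacting unitary Conformal Field Theories (CFTs) exist in five dimensions without supersymmetry is an open problem. Non-abelian gauge theories provide natural candidates. If such a theory is asymptotically free in $d=4$, it has a weakly coupled UV fixed point in $d=4+2\epsilon$ \cite{Peskin}, and one can ask for which matter content this fixed point reaches $\epsilon=1/2$. We call the corresponding range of flavors the $5d$ conformal window.

Following the four-loop study \cite{Morris}, De Cesare, Di Pietro and Serone \cite{DDS} resummed the five-loop $\epsilon$-expansion of $SU(n_c)$ theories with $n_f$ fundamental Dirac fermions. They found evidence for a $5d$ fixed point for $SU(2)$ with $n_f\le4$ and, in the Veneziano limit, for $n_f/n_c\le 2.6$. These values mark where their error band reaches zero coupling, and do not tell us where or why the fixed point is lost. For the largest allowed number of flavors in $SU(2)$ they could conclude only that
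\begin{equation}
4\le n_f^*\le 10\,.
\label{eq:old}
\end{equation}

A natural way to lose a fixed point is by merger with another one \cite{Kaplan}. This possibility was recently examined by Deandrea, Liu, Pasechnik, Wang and Zhao \cite{Deandrea}. Matching an ansatz for the $5d$ $\beta$-function to perturbation theory, they found a merger at three loops and none at four loops, and left both scenarios open. Neither \cite{DDS} nor \cite{Deandrea} determines whether singlet operators other than ${\rm tr}\,F^2$ become relevant.

In this paper we locate the edge of the window by following the merger itself. Close to $n_f/n_c=11/2$ the UV fixed point collides, at weak coupling and in a dimension $d_c$ slightly above four, with the continuation of the Caswell-Banks-Zaks fixed point \cite{Caswell,BZ}. This collision is already visible at two loops, see e.g.\ \cite{Codello}. We show that $d_c$ has a scheme-independent power series and compute three further orders, for any $n_c$. The four- and five-loop terms do not remove the merger, and the extrapolation to $d_c=5$ becomes more stable when they are included. We then bound the one-loop dimensions of the other singlets, to see whether one of them could become marginal first.

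The series for $d_c$ and the bound are derived in controlled perturbation theory. The statements about $d=5$ are extrapolations, as are those of \cite{Morris,DDS,Deandrea}. They are evidence, and do not prove the existence or the absence of a $5d$ CFT.

Section \ref{sec:prel} defines the merger line and shows that it is scheme independent. Section \ref{sec:results} contains our results, which are compared with other approaches in section \ref{sec:other}. We conclude in section \ref{sec:concl}. Two appendices collect the perturbative input and the proof of the bound.

\section{Preliminaries}
\label{sec:prel}

We use the variables
\begin{equation}
\lambda=\frac{g^2n_c}{16\pi^2}\,,\qquad x=\frac{n_f}{n_c}\,,\qquad \delta=\frac{11}{2}-x\,,\qquad y=\frac1{n_c^2}\,,
\end{equation}
and treat $x$ as continuous. The Veneziano limit is $y\to0$. In $d=4+2\epsilon$ the $\overline{\rm MS}$ $\beta$-function is
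\begin{equation}
\beta=\frac12\frac{d\lambda}{d\log\mu}=\lambda\,\big[\epsilon-E(\lambda)\big]\,,\qquad E(\lambda)=\sum_{n\ge0}\beta_n\lambda^{n+1}\,.
\end{equation}
The coefficients $\beta_n=\sum_j\beta_{n,j}\delta^j$ are polynomials in $\delta$, known for $n\le4$ \cite{Baikov,Herzog}. The first two are
\begin{equation}
\beta_0=\frac23\delta\,,\qquad \beta_1=-B(1-k\delta)\,,\qquad B=\frac{25-11y}{2}\,,\qquad k=\frac{13-3y}{3B}\,,
\end{equation}
and the others are listed in appendix \ref{app:beta}. Interacting fixed points solve $\epsilon=E(\lambda)$. At such a point the gauge kinetic operator has dimension $d+\gamma_g$, with
\begin{equation}
\gamma_g=2\,\partial_\lambda\beta=-2\lambda E'(\lambda)\,.
\label{eq:gg}
\end{equation}

For $0<\delta\ll1$ and $\epsilon={\cal O}(\delta^2)$ the first two terms of $E$ dominate, and there are two weakly coupled fixed points,
\begin{equation}
\lambda_\mp\simeq\frac{\beta_0}{2B}\Big(1\mp\sqrt{1-\epsilon/\epsilon_c}\Big)\,,\qquad \epsilon_c\simeq\frac{\beta_0^2}{4B}\,.
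\label{eq:twoloop}
\end{equation}
Here $\lambda_-$ is the UV fixed point of \cite{Peskin}, while $\lambda_+$ is the Banks-Zaks fixed point at $\epsilon=0$. They merge at $d_c=4+2\epsilon_c$ and are complex above it.

To all orders, the merger is a double zero of $b\equiv\beta/\lambda$:
\begin{equation}
b=0\,,\qquad \partial_\lambda b=0\,.
\label{eq:double}
\end{equation}
At $\lambda=\epsilon=\delta=0$ these equations are satisfied, and their Jacobian with respect to $(\epsilon,\lambda)$ is $2B\neq0$. They therefore have a unique solution $\epsilon_c(\delta)$, $\lambda_c(\delta)$ in formal power series vanishing at $\delta=0$. Consider now a change of scheme $\lambda=\phi(\tilde\lambda)=\tilde\lambda+{\cal O}(\tilde\lambda^2)$, with coefficients that are power series in $\epsilon$ and $\delta$. It gives
\begin{equation}
\tilde b(\tilde\lambda)=\frac{\phi(\tilde\lambda)}{\tilde\lambda\,\phi'(\tilde\lambda)}\;b\big(\phi(\tilde\lambda)\big)\,.
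\end{equation}
The prefactor is an invertible power series, so double zeros are mapped to double zeros at the same $\epsilon$ and $\delta$. By uniqueness, \emph{every coefficient of $\epsilon_c(\delta)$ is scheme independent}. This is the analogue of a well-known property of anomalous dimensions in the $4d$ Banks-Zaks expansion \cite{GG,Ryttov,DS}.

No such property holds for the zeros of a truncation of $E$ at fixed $n_f$. For instance, the substitution $\lambda\to\lambda+t\lambda^4$ in $E$ does not change the first three coefficients, while
\begin{equation}
\beta_3\to\beta_3+t\beta_0\,,\qquad \beta_4\to\beta_4+2t\beta_1\,.
\label{eq:shift}
\end{equation}
For any $\delta>0$ the four-loop coefficient can then be given any value, and the four-loop polynomial can be made to have a maximum or not.

We will need a second observable. Expanding $\epsilon=E(\lambda)$ and \eqref{eq:gg} around $\lambda_c$ gives
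\begin{equation}
\gamma_g^2=\kappa\,(\epsilon_c-\epsilon)+{\cal O}\big((\epsilon_c-\epsilon)^{3/2}\big)\,,\qquad \kappa=-8\lambda_c^2E''(\lambda_c)\,.
\label{eq:sqrt}
\end{equation}
Since $\gamma_g$ and $\epsilon_c$ are physical, so is $\kappa(\delta)$. The merger line can end at a cusp, where a third fixed point joins the other two, only if $\kappa$ vanishes.

\section{Results}
\label{sec:results}

We first derive the series for $d_c$ and $\kappa$. We apply them to $SU(2)$ and then to other values of $n_c$, and finally turn to the other singlet operators.

\subsection{The critical dimension to fourth order}

Setting $\lambda=z\beta_0/(2|\beta_1|)$ we have
\begin{equation}
E=\frac{\delta^2}{9B(1-k\delta)}\,f(z)\,,\qquad f(z)=2z-z^2+\sum_{n\ge2}u_nz^{n+1}\,,\qquad u_n=\frac{\beta_n\beta_0^{n-1}}{2^{n-1}|\beta_1|^n}\,.
\end{equation}
As $u_n={\cal O}(\delta^{n-1})$, the $L$-loop $\beta$-function fixes $L-1$ terms of $d_c-4$, and higher loops do not modify them. In terms of
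\begin{equation}
p_j=\frac{\beta_{2,j}}{3B^2}\,,\qquad q_j=\frac{\beta_{3,j}}{9B^3}\,,\qquad r_0=\frac{\beta_{4,0}}{27B^4}\,,
\end{equation}
and up to ${\cal O}(\delta^4)$ corrections,
\begin{equation}
u_2=\frac{p_0\delta+p_1\delta^2+p_2\delta^3}{(1-k\delta)^2}\,,\qquad u_3=\frac{q_0\delta^2+q_1\delta^3}{(1-k\delta)^3}\,,\qquad u_4=r_0\delta^3\,.
\end{equation}
The condition $f'(z)=0$ reads $z=1+\frac32u_2z^2+2u_3z^3+\frac52u_4z^4+\ldots$ and is solved by iteration. To the same accuracy,
\begin{align}
z_c&=1+\tfrac32u_2+\big(\tfrac92u_2^2+2u_3\big)+\big(\tfrac{135}{8}u_2^3+15u_2u_3+\tfrac52u_4\big)\,,\nonumber\\
f(z_c)&=1+u_2+\big(\tfrac94u_2^2+u_3\big)+\big(\tfrac{27}{4}u_2^3+6u_2u_3+u_4\big)\,,\\
-\tfrac12z_c^2f''(z_c)&=1-\big(\tfrac94u_2^2+2u_3\big)-\big(\tfrac{27}{2}u_2^3+18u_2u_3+5u_4\big)\,.\nonumber
\end{align}
Expanding in $\delta$ we obtain our main formula,
\begin{equation}
d_c=4+\frac{2\delta^2}{9B}\,R(\delta)\,,\qquad R(\delta)=1+c_1\delta+c_2\delta^2+c_3\delta^3+{\cal O}(\delta^4)\,,
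\label{eq:dc}
\end{equation}
where
\begin{align}
c_1&=k+p_0\,,\nonumber\\
c_2&=k^2+3kp_0+p_1+q_0+\tfrac94p_0^2\,,\label{eq:c}\\
c_3&=k^3+6k^2p_0+3kp_1+p_2+4kq_0+q_1+r_0+\tfrac{45}{4}kp_0^2+\tfrac92p_0p_1+6p_0q_0+\tfrac{27}{4}p_0^3\,.\nonumber
\end{align}
As a check, \eqref{eq:shift} shifts $q_1$ by $2t/(27B^3)$ and $r_0$ by the opposite amount, leaving $c_3$ unchanged. In the same way we find
\begin{equation}
\kappa=\frac{16\delta^2}{9B}\Big(1+\kappa_1\delta+\kappa_2\delta^2+\kappa_3\delta^3+{\cal O}(\delta^4)\Big)\,,
\label{eq:kappa}
\end{equation}
with
\begin{align}
\kappa_1&=k\,,\qquad\qquad \kappa_2=k^2-\tfrac94p_0^2-2q_0\,,\nonumber\\
\kappa_3&=k\kappa_2-\tfrac92p_0(p_1+2kp_0)-2(q_1+3kq_0)-\tfrac{27}{2}p_0^3-18p_0q_0-5r_0\,.
\end{align}
In the Veneziano limit $2/(9B)=4/225$ and
\begin{gather}
c_1=\frac{1249}{5625}\,,\qquad c_2=\frac{6350759}{126562500}+\frac{88\,\zeta_3}{5625}\,,\nonumber\\
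c_3=\frac{16105816571}{1423828125000}+\frac{92932\,\zeta_3}{10546875}-\frac{1408\,\zeta_5}{421875}\,.
\end{gather}

Numerical values are given in table \ref{tab:coeff}. All the coefficients are positive, and the $c_n$ hardly depend on $n_c$. The series $R$ is close to geometric, with successive ratios $0.22$, $0.34$, $0.26$ for $n_c=2$ and $0.22$, $0.31$, $0.27$ for $n_c=\infty$.

\begin{table}[t]
\centering
\begin{tabular}{c|c|ccc|ccc}
\hline
$n_c$ & $2/(9B)$ & $c_1$ & $c_2$ & $c_3$ & $\kappa_1$ & $\kappa_2$ & $\kappa_3$\\
\hline
2 & 0.019975 & 0.21673 & 0.07379 & 0.01941 & 0.3670 & 0.0259 & 0.0052\\
3 & 0.018692 & 0.22006 & 0.07032 & 0.01850 & 0.3551 & 0.0334 & 0.0040\\
4 & 0.018280 & 0.22099 & 0.06961 & 0.01842 & 0.3513 & 0.0348 & 0.0032\\
$\infty$ & 0.017778 & 0.22204 & 0.06898 & 0.01844 & 0.3467 & 0.0360 & 0.0019\\
\hline
\end{tabular}
\caption{Scheme-independent coefficients of the series \eqref{eq:dc} and \eqref{eq:kappa}.}
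\label{tab:coeff}
\end{table}

\subsection{The edge of the window in $d=5$ for $SU(2)$}
\label{sec:su2}

Partial sums underestimate a series with positive terms, so we estimate $R$ with its Pad\'e approximants $[m/n]$, $n\ge1$, keeping all of them. Our central value is the mean of the results from the three five-loop approximants ($m+n=3$). Our error is its distance from the mean of the two four-loop ones ($m+n=2$). This measures the convergence and is not a rigorous bound.

Table \ref{tab:su2} shows $d_c$ for $6\le n_f\le10$. In all these theories the merger occurs well below $d=5$, and this conclusion depends little on the resummation. To reach $d_c=5$, the omitted terms would have to add up to 19 times the last known term for $n_f=6$, and to 68 times for $n_f=7$.

\begin{table}[t]
\centering
\begin{tabular}{lccccc}
\hline
$n_f$ & 10 & 9 & 8 & 7 & 6\\
\hline
$d_c$, partial sum & 4.0056 & 4.026 & 4.070 & 4.151 & 4.29\\
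$d_c$, Pad\'e & 4.0056 & 4.026 & 4.072(2) & 4.166(15) & 4.38(13)\\
\hline
\end{tabular}
\caption{Dimension at which the UV fixed point of the $SU(2)$ theory is lost. Errors smaller than the last digit are omitted.}
\label{tab:su2}
\end{table}

The edge of the window, $x_c=n_f^c/n_c$, is the solution of $d_c=5$. For example, for $SU(2)$ the $[0/3]$ approximant gives
\begin{equation}
0.019975\,\delta^2=1-0.21673\,\delta-0.02682\,\delta^2+0.00240\,\delta^3\,,
\end{equation}
whose smallest positive root is $\delta=2.985$, i.e.\ $n_f^c=5.03$. The $[1/2]$ and $[2/1]$ approximants give $5.09$ and $4.85$. Each root lies before the first pole of the approximant, located at $\delta\simeq3.5$--$3.8$. The four-loop values are $5.29$ and $5.68$. Hence
\begin{equation}
n_f^c=5.0(5)\qquad\text{for } SU(2)\,.
\end{equation}
Together with the evidence of \cite{DDS} for $n_f\le4$, this replaces \eqref{eq:old} with
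\begin{equation}
4\le n_f^*\le5\,.
\label{eq:new}
\end{equation}
The theory with $n_f=5$ is too close to the edge for us to decide.

We can also predict how $\gamma_g$ vanishes at the edge. There the $[0/3]$ approximant gives $d\log\epsilon_c/d\delta\simeq2.4$ and \eqref{eq:kappa} gives $\kappa\simeq3.5$, so that in $d=5$ eq.~\eqref{eq:sqrt} becomes
\begin{equation}
\gamma_g\simeq-1.5\,\sqrt{n_f^c-n_f}\,.
\end{equation}
Although only the leading term near $n_f^c$, this is consistent with the value $-1.45(41)$ found in \cite{DDS} at $n_f=4$ from the expansion in $\epsilon$.

Two sources of uncertainty are not included in our error. The first is a possible non-perturbative correction of order $e^{-1/(\beta_0\lambda)}$, as considered in \cite{DS,DDS}. By \eqref{eq:twoloop} this is roughly $e^{-1/(2\epsilon_c)}$ at the merger, i.e.\ $0.37$ in $d=5$. Because $\epsilon_c$ is steep, a relative change of this size moves $x_c$ by about $0.37/2.4\simeq0.15$, comparable to the quoted error.

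The second is that the merger line might end at a cusp below $d=5$. The known terms of $\kappa$ are all positive and show no approach to a zero. They cannot exclude one, however. The five-loop polynomial for $E$, taken literally, shares these terms and yet has no maximum for $SU(2)$ with $n_f=6$. The same polynomial also misses the $4d$ IR fixed point reported on the lattice for this theory \cite{Leino}. If that fixed point is the Banks-Zaks one, $E$ must return to zero and does have a maximum. We assume that there is no cusp below $d=5$.

\subsection{Generalization to other values of $n_c$}

The same procedure gives the results in table \ref{tab:edge}. The edge is at nearly the same value of $n_f/n_c$ from $n_c=2$ to $n_c=\infty$. The shift from four to five loops is between a quarter and a third of the shift from three to four loops. For $SU(3)$ we expect the last theory in the window to have six or seven flavors.\footnote{For $n_c\ge3$ and odd $n_f$ the $5d$ theory needs a half-integer Chern-Simons level \cite{IMS}. As noted in \cite{Deandrea}, a continuation from $d=4$ does not include its effects.}

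\begin{table}[t]
\centering
\begin{tabular}{c|c|cc|ccc|cc}
\hline
 & 3 loops & \multicolumn{2}{c|}{4 loops} & \multicolumn{3}{c|}{5 loops} & & \\
$n_c$ & $[0/1]$ & $[0/2]$ & $[1/1]$ & $[0/3]$ & $[1/2]$ & $[2/1]$ & $x_c$ & $n_f^c$\\
\hline
2 & 2.01 & 2.65 & 2.84 & 2.52 & 2.55 & 2.43 & 2.50(25) & 5.0(5)\\
3 & 2.00 & 2.56 & 2.70 & 2.44 & 2.47 & 2.38 & 2.43(20) & 7.3(6)\\
4 & 1.99 & 2.53 & 2.67 & 2.43 & 2.45 & 2.38 & 2.42(18) & 9.7(7)\\
$\infty$ & 1.99 & 2.51 & 2.63 & 2.43 & 2.44 & 2.38 & 2.42(15) & \\
\hline
\end{tabular}
\caption{The value of $x=n_f/n_c$ at which $d_c=5$ for each Pad\'e approximant of $R$, and the resulting estimate of the edge of the $5d$ window.}
\label{tab:edge}
\end{table}

The approximants should not be used beyond their poles, that is for $x\lesssim2$. In this region, however, the ordinary loop expansion gives an unambiguous answer. We show in appendix \ref{app:beta} that \emph{for every $n_c\ge2$ and $0\le x\le2$, each of the five known $\overline{\rm MS}$ truncations of $E$ increases monotonically from $0$ to $1/2$, reaching it at $\lambda\le3/14$}. At every known order the UV fixed point thus arrives at $d=5$ without a merger, uniformly in $n_c$.

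We take this, together with table \ref{tab:edge}, as evidence that the window is $0\le x<x_c$ for all $n_c$. This includes pure Yang-Mills theory at finite $n_c\ge3$, where the test of \cite{DDS} was inconclusive because it compares the coupling $\lambda/n_c$ with an error that does not decrease with $n_c$.

\subsection{Other singlet operators}
\label{sec:singlets}

At the merger discussed so far, the operator that becomes marginal is ${\rm tr}\,F^2$. If another singlet did so earlier, the fixed point could disappear or acquire a second relevant direction. Checking a few operators does not settle this even at one loop. In $\sigma$-models in $2+\epsilon$ dimensions, for example, it is the operators with many gradients that have dangerous negative anomalous dimensions \cite{DKM}.

In the Veneziano limit we can bound the whole spectrum. Consider gauge-invariant $U(n_f)$ singlets that do not vanish in $d=4$. Let $L_g$, $L_q$ and $n_D$ count field strengths, fermion fields and covariant derivatives, so that the $4d$ classical dimension is $\Delta_0=2L_g+\frac32L_q+n_D$. We prove in appendix \ref{app:bound} that, to first order in the fixed-point coupling $\lambda$, the dilatation operator obeys
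\begin{equation}
\Delta\;\ge\;2L_g+\tfrac12L_q\,\Delta_m+n_D-\eta\,\min\big(n_D,\tfrac12L_q\big)\,,\qquad \eta=\frac{16}{33}\,x\lambda\,,
\label{eq:bound}
\end{equation}
where $\Delta_m=d-1-3\lambda$ is the dimension of $\bar\psi\psi$. This is an operator inequality, so it holds in the presence of mixing: each eigenvalue is at least the minimum of the right-hand side over the field contents that mix.

We are interested in Lorentz scalars that are also even under the discrete symmetry forbidding a fermion mass. Apart from the identity and ${\rm tr}\,F^2$, they all have $\Delta_0\ge6$. Suppose that $\eta\le1$ and $\Delta_m\ge0$. For $L_q=0$ the right-hand side of \eqref{eq:bound} equals $\Delta_0$. For $L_q=2$ we have $2L_g+n_D\ge3$, so it is at least $\Delta_m+3-\eta$. For $L_q\ge4$ it is at least $2\Delta_m$. Therefore
\begin{equation}
\Delta-d\;\ge\;\min\big(6-d,\;\;2-3\lambda-\eta,\;\;d-2-6\lambda\big)\,.
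\label{eq:gap}
\end{equation}
At first order in $\epsilon$ we have $\lambda=3\epsilon/(11-2x)$. For $x\le3$ and $\epsilon\le1/2$ this implies $\lambda\le3\epsilon/5\le3/10$ and $\eta\le24/55$, and hence
\begin{equation}
\Delta-d>0.66\,,\qquad 4<d\le5\,,\quad 0\le x\le3\,.
\end{equation}
At this order ${\rm tr}\,F^2$ is the only relevant singlet, in a range that contains the whole window. This answers a question raised in \cite{DDS}, at leading order in $\epsilon$ and $1/n_c$.

The bound does not cover operators that vanish in $d=4$, nor instanton operators. It is also least reliable at the edge itself. There, according to \eqref{eq:twoloop}, $\lambda$ is about twice its first-order value, and the right-hand side of \eqref{eq:gap} is close to zero. We thus cannot exclude that a second singlet becomes marginal near $x_c$. An earlier annihilation of this kind would shorten the window, and would not affect the upper limit in \eqref{eq:new}.

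\section{Other approaches: a comparison}
\label{sec:other}

The closest study is \cite{Deandrea}. At large $n_c$ it finds $x_c\simeq2.32$ from the three-loop polynomial and $x_c\simeq2.09$ from a rational ansatz matched at three loops. The first value agrees with our $2.42(15)$, and the second is close to our own three-loop entry in table \ref{tab:edge}. With four-loop matching the ansatz has instead a single positive zero in $d=5$ for all $x\le11/2$. For small $\delta$ this zero cannot be the continuation in $d$, at fixed $n_f$, of the weakly coupled fixed point, which ends at $d_c=4+{\cal O}(\delta^2)$. More generally, \eqref{eq:shift} shows that the absence of a maximum in a four-loop truncation is not an invariant statement. The invariant content of the four- and five-loop terms for the merger line is given by $c_2$ and $c_3$, and both favor the merger scenario.

The range $x\le2.6$ of \cite{DDS} in the Veneziano limit extends about one error bar beyond our edge. An expansion in $\epsilon$ at fixed $n_f$ is not well suited to this region, because by \eqref{eq:sqrt} it has a square-root branch point at $\epsilon_c\simeq1/2$.

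A merger in pure Yang-Mills theory was found with the functional RG in \cite{Gies}, at $d>5$, and fermions were studied with related methods in \cite{PY}. These computations depend on a truncation of the effective action. On the lattice, the search for a continuous transition in pure $5d$ $SU(2)$ theory has not been conclusive \cite{Florio}. The merger line offers a test in four dimensions as well, since it should be present wherever the Banks-Zaks fixed point exists.

Our methods have several precedents. Expanding the locus of a fixed-point collision is standard in scalar theories, see e.g.\ \cite{Fei}. The one-loop dilatation operator of planar QCD was studied as a spin chain in \cite{BFHZ}, and its relation to tree amplitudes is due to \cite{Zwiebel,CHW}. The two-body kernels of appendix \ref{app:bound} are thus known. We are not aware of an earlier derivation of \eqref{eq:c} or of \eqref{eq:bound}.

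\section{Conclusions}
\label{sec:concl}

We computed four terms of a scheme-independent series for the dimension at which the UV fixed point of $SU(n_c)$ gauge theories is lost. Its extrapolation, summarized in table \ref{tab:edge}, places the edge of the $5d$ conformal window at $n_f\simeq2.4\,n_c$--$2.5\,n_c$. For $SU(2)$ it disfavors $6\le n_f\le10$ and leaves only $n_f=5$ undecided. In the Veneziano limit we also showed that, at first order in $\epsilon$, no singlet present in $d=4$ other than the gauge kinetic term is relevant inside the window. Our analysis concerns the fixed point connected to weak coupling, and says nothing about other possible UV completions.

The main open issue is the behavior of the four-fermion singlets near the edge. Their dimensions can be expanded in $\delta$ along the merger line in the same way as $\kappa$, once their mixing with evanescent operators is treated in $d\neq4$. It would also be interesting to apply \eqref{eq:c} to other gauge groups and representations.

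\appendix

\section{Coefficients of the $\beta$-function}
\label{app:beta}

Inserting the $SU(n_c)$ color factors in eqs.~(3.3)--(3.5) of \cite{Herzog} and dividing the $n$-th coefficient by $n_c^{n+1}$, we have
\begin{align}
\beta_2={}&\tfrac{2857}{54}+x\big(-\tfrac{1709}{54}+\tfrac{187}{36}y+\tfrac14y^2\big)+x^2\big(\tfrac{56}{27}-\tfrac{11}{18}y\big)\,,\\
\beta_3={}&(315.492-252.421x+46.8324x^2+0.53498x^3)\nonumber\\
&+y\,(409.791-43.057x-18.7414x^2-0.31687x^3)\nonumber\\
&+y^2(-4.961x+21.0521x^2)-2.875\,xy^3\,,\label{eq:b3}\\
\beta_4={}&(2050.932-2105.880x+645.7474x^2-26.23091x^3-0.646177x^4)\nonumber\\
&+y\,(1435.971-1700.911x+7.3799x^2+3.87267x^3+0.288165x^4)\nonumber\\
&+y^2(-265.192x+321.6900x^2+8.35033x^3)\nonumber\\
&+y^3(-107.532x+86.5934x^2)-26.459\,xy^4\,.\label{eq:b4}
\end{align}
Expanding around $x=11/2$ gives the input for \eqref{eq:c}:
\begin{align}
\beta_{2,0}&=-\tfrac{701}{12}+\tfrac{121}{12}y+\tfrac{11}{8}y^2\,,\qquad \beta_{2,1}=\tfrac{53}{6}+\tfrac{55}{36}y-\tfrac14y^2\,,\qquad \beta_{2,2}=\tfrac{56}{27}-\tfrac{11}{18}y\,,\nonumber\\
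\beta_{3,0}&=\tfrac{14731}{144}+275\zeta_3-446.667y+609.538y^2-15.8125y^3\,,\nonumber\\
\beta_{3,1}&=-\tfrac{123473}{648}-\tfrac{904}{9}\zeta_3+277.968y-226.611y^2+2.875y^3\,,\\
\beta_{4,0}&=\tfrac{478591}{128}+\tfrac{35831}{12}\zeta_3-2200\zeta_5-6787.79y+9661.85y^2+2028.03y^3-145.53y^4\,.\nonumber
\end{align}

We now prove the statement about the truncations for $0\le x\le2$ and $0\le y\le1/4$. In this range $\beta_0\ge7/3$, $\beta_1\ge8/3$ and $\beta_2\ge-2.1$. The first two brackets in \eqref{eq:b3} decrease with $x$, and equal $2.26$ and $246.2$ at $x=2$. The remaining terms add up to at least $-y$. In \eqref{eq:b4} the first bracket is convex, with minimum $191.5$ at $x\simeq1.85$. The second decreases to $-1900.7$, and the remaining terms add up to at least $-17y$. Thus
\begin{equation}
\beta_3\ge2+245y\,,\qquad \beta_4\ge191-1918y\,.
\end{equation}
It follows that $\beta_3>0$, $\beta_4>-289$ and $5\beta_3+\beta_4>0$, so $\beta_3+\lambda\beta_4>0$ for $0\le\lambda\le1/5$. On this interval the $L$-loop truncations $E_L$, with $2\le L\le5$, satisfy
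\begin{equation}
E_L'(\lambda)\ge\frac73-\frac{6.3}{5^2}-\frac{289}{5^4}>0\,,\qquad E_L(1/5)\ge\frac7{15}+\frac8{75}-\frac{2.1}{5^3}>\frac12\,.
\end{equation}
Each of them therefore reaches $1/2$ monotonically at some $\lambda<1/5$. For $L=1$ the root is $1/(2\beta_0)\le3/14$.

\section{Proof of the one-loop bound}
\label{app:bound}

In the Veneziano limit a $U(n_f)$ singlet is a product of closed chains of fields, in which neighbors share a color index (a color link) or a flavor index (a flavor link). Flavor links join a quark and an antiquark, so they form $L_q/2$ disjoint pairs. At one loop only neighbors interact. Mixing that changes $L_g+L_q$ is of higher order in $g$ and does not affect the eigenvalues at order $\lambda$.

We use the following result \cite{Zwiebel,CHW}, see eq.~(2.7) of \cite{CHW}. On minimal form factors, the one-loop anomalous dimension is $-1/\pi$ times the two-particle phase-space convolution with the tree-level $2\to2$ amplitude, up to an infrared subtraction that depends only on the external particles. In the planar theory this gives
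\begin{equation}
\Delta=\Delta_0+\epsilon(L_g+L_q)+\lambda\Big(-\beta_0L_g-\tfrac32L_q+\sum_{\rm links}H\Big)\,.
\label{eq:dil}
\end{equation}
The operator $H$ is Hermitian with respect to the positive norm of the free $4d$ theory, and is block diagonal in the angular momentum $j$ of the pair:
\begin{equation}
H^{(j)}_{fi}=2\int_0^1\frac{ds}{s}\Big[\chi\,\delta_{fi}-M_{fi}(s)\,d^j_{h_ih_f}(\theta)\Big]\,,\qquad s=\sin^2\frac\theta2\,.
\end{equation}
Here $\theta$ is the scattering angle, $h$ is the helicity difference within a pair, $d^j$ is a Wigner function, and $M/s$ is the normalized planar amplitude. The soft subtraction has $\chi=1$ on color links and $\chi=0$ on flavor links. The collinear constants in \eqref{eq:dil} are fixed by the anomalous dimensions $-2\beta_0\lambda$ of ${\rm tr}\,F^2$ and $-3\lambda$ of $\bar\psi\psi$, on which $H$ vanishes.

For $h\ge|h'|$ the Wigner functions are
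\begin{equation}
d^j_{hh'}=\pm\sqrt{\frac{(j+h)!(j-h)!}{(j+h')!(j-h')!}}\;s^{\frac{h-h'}{2}}(1-s)^{\frac{h+h'}{2}}P^{(h-h',h+h')}_{j-h}(1-2s)\,,
\end{equation}
and all the integrals we need follow from
\begin{equation}
\int_0^1ds\,s^{\rho-1}(1-s)^\nu P_n^{(\alpha,\nu)}(1-2s)=\frac{\Gamma(\rho)\,\Gamma(n+\nu+1)\,(\alpha+1-\rho)_n}{n!\;\Gamma(n+\nu+\rho+1)}\,,
\end{equation}
taking $\rho\to0$ for the subtracted ones. With $S_n=\sum_{i=1}^n1/i$, the non-zero entries are the following, up to parity, Hermitian conjugation and phases of the off-diagonal terms:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\hline
transition & $M$ & $H^{(j)}$\\
\hline
any color link, elastic & $(1-s)^{|h|}$ & $2(S_{j-|h|}+S_{j+|h|})$\\
$g^+g^-\to g^-g^+$ & $s^2$ & $12/[(j-1)j(j+1)(j+2)]$\\
$g^+g^-\to q^+\bar q^-$ & $\sqrt{x\,s(1-s)^3}$ & $w_j\equiv2\sqrt{x/[(j-1)(j+2)]}$\\
$g^+g^-\to q^-\bar q^+$ & $\sqrt{x\,s^3(1-s)}$ & $2w_j/[j(j+1)]$\\
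$q^+\bar q^-\to q^+\bar q^-$ & $-x\,s(1-s)$ & $\frac23x\,\delta_{j1}$\\
$q^+\bar q^-\to q^-\bar q^+$ & $x\,s^2$ & $\frac23x\,\delta_{j1}$\\
\hline
\end{tabular}
\end{center}
In the last four rows $q\bar q$ denotes a flavor link, and the rows with $g^+g^-$ require $j\ge2$.

There are three kinds of non-zero blocks. Color links other than $g^\pm g^\mp$ are diagonal, with non-negative entries. Flavor links with $j=1$ give a $2\times2$ block with eigenvalues $0$ and $4x/3$. Finally, for each $j\ge2$ the states $g^\pm g^\mp$ and $q^\pm\bar q^\mp$ give
\begin{equation}
H^{(j)}=\begin{pmatrix}G&W\\W^\dagger&0\end{pmatrix},
\end{equation}
with $2\times2$ matrices $G$ and $W$. The diagonal entries of $G$ increase with $j$, while all the other entries decrease in modulus. Their values at $j=2$ therefore imply, for all $j\ge2$,
\begin{equation}
G\ge\frac{25}{6}-\frac12=\frac{11}{3}\,,\qquad \|W\|\le\sqrt x+\frac{\sqrt x}{3}=\frac43\sqrt x\,.
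\end{equation}
For a state with gluon component $u$ and quark component $v$ we get
\begin{equation}
\langle H^{(j)}\rangle\ge\frac{11}{3}|u|^2-\frac83\sqrt x\,|u||v|\ge-\frac{16}{33}\,x\,|v|^2\,.
\end{equation}
On every link, then, $\lambda H\ge-\eta\,\Pi$, where $\Pi$ projects on flavor links $q^\pm\bar q^\mp$ with $j\ge2$. Such a pair contains at least $j-1\ge1$ derivatives. Since flavor links are disjoint,
\begin{equation}
\sum_{\rm links}\Pi\le\min\big(n_D,\tfrac12L_q\big)\,.
\end{equation}
At a fixed point $\epsilon-\beta_0\lambda={\cal O}(\lambda^2)$, so the remaining terms in \eqref{eq:dil} add up to $2L_g+\frac12L_q\Delta_m+n_D$. This proves \eqref{eq:bound}.

The normalization of the mixing can be checked on the two-field operators of spin two. The gluon entry of the bracket in \eqref{eq:dil} is $2\cdot\frac{11}{3}-2\beta_0=\frac43x$ and the quark entry is $2(S_1+S_3)-3=\frac83$. The off-diagonal entry is $\sqrt2\cdot\frac43\sqrt x$, where $\sqrt2$ comes from the cyclic symmetry of the two-gluon chain. The determinant vanishes, as required by conservation of the stress tensor.

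\end{document}
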